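# A doubling inequality and a short proof of sharpness for Cox percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirsch, Jahnel and Muirhead proved that continuum percolation in a bounded, finite-range random environment has a sharp phase transition. We give a short proof from first principles. The one-arm probabilities satisfy $\theta_{2n}\le\theta_n^2+K\theta_n\theta_n'$. Hence doubling the scale and slightly lowering the intensity essentially squares the probability. Iterating gives both subcritical exponential decay and the linear supercritical lower bound. The proof does not use the coverage and essential-connectedness hypotheses of the original theorem.

## 1. The theorem

Write $|\cdot|$ for the sup norm, and call the elements of $\mathbb Z^d$ *sites*. Let $Y=(Y_z)_{z\in\mathbb Z^d}$ be iid. For each site $w$, let $\mu_w$ be a random measure on the block $w+[0,1]^d$. We assume:

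- **(H1)** $\mu_w$ is a measurable function of $(Y_z)_{|z-w|\le1}$.
- **(H2)** Each $\mu_w$ has total mass at most $\kappa$, where $\kappa\in(0,\infty)$ is a constant.
- **(H3)** The law of $\sum_w\mu_w$ is invariant under translations by $\mathbb Z^d$.

Given $Y$, let the $X_w$ be independent Poisson processes with intensities $\lambda\mu_w$. Centre a Euclidean ball of fixed radius $r\le 1/2$ at each of their points. The balls may be all open or all closed. Write $U\leftrightarrow U'$ if a path in the union of the balls joins $U$ to $U'$, or equivalently if a finite chain of successively intersecting balls does. Probabilities average over both the environment and the points.

For sites $z$ and integers $n\ge7$, put
$$D_z=z+[-3,3]^d,\qquad E_n=\{x\in\mathbb R^d:|x|\ge n-3\},\qquad A_n=\{D_0\leftrightarrow E_n\}.$$
The probability $\theta_n(\lambda)=\mathbb P_\lambda(A_n)$ is nonincreasing in $n$ and nondecreasing in $\lambda$. Let
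$$\theta(\lambda)=\lim_{n\to\infty}\theta_n(\lambda),\qquad \lambda_c=\inf\{\lambda>0:\theta(\lambda)>0\}.$$
Finally, set $a=3^d\kappa$ and $K(\lambda)=3^d\lambda e^{a\lambda}$.

**Theorem.** *Assume (H1)–(H3).*

*(i) If $\lambda<\lambda_c$, then $\limsup_{n\to\infty}n^{-1}\log\theta_n(\lambda)<0$.*

*(ii) If $\lambda>\lambda_c$, then $\theta(\lambda)\ge\dfrac{\lambda-\lambda_c}{4K(\lambda)}$.*

**This contains the main theorem of [HJM].** There the balls have radius $1/2$. The environment is an $M\mathbb Z^d$-stationary sum of measures $\mathcal E_x$, $x\in b\mathbb Z^d$, where $M\ge1$ and $b^{-1}$ is an integer exceeding $2dM$. The measure $\mathcal E_x$ lives on the cell $Mx+[0,Mb]^d$ and has mass at most $\rho$. For $x\in w+[0,1)^d$, it is a function of $(Y_z)_{|z-w|\le1}$.

Let $\mu_w$ be the sum of these $b^{-d}$ measures, and divide all lengths by $M$. Then (H1)–(H3) hold with $\kappa=\rho b^{-d}$ and $r=1/(2M)$. With $\Lambda_t=[-t,t]^d$, the event studied in [HJM] is $\{\Lambda_{3M}\leftrightarrow\Lambda_{t-M}\setminus\Lambda_{t-2M}\}$. For $n=\lfloor t/M\rfloor\ge7$, it contains $A_{n+3}$ and is contained in $A_n$. So $\theta$ and $\lambda_c$ are those of [HJM]. Part (i) is their exponential decay, and part (ii) gives their bound $\liminf_{\lambda\downarrow\lambda_c}\theta(\lambda)/(\lambda-\lambda_c)>0$.

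Their two further hypotheses, *coverage* and *essential connectedness*, are needed here only to ensure that $\lambda_c<\infty$ (see the appendix).

## 2. Earlier proofs and what is new

For Bernoulli percolation, exponential decay is due to Menshikov [M] and Aizenman–Barsky [AB], and the linear bound to Chayes–Chayes [CC]. Short proofs were given by Duminil-Copin–Tassion [DT] and Vanneuville [V]. Ziesche [Z] adapted [DT] to the Poisson Boolean model. These arguments use independence of disjoint regions or correlation inequalities, which a Cox process need not satisfy.

For dependent models, the standard method is that of Duminil-Copin, Raoufi and Tassion [DRT], based on the OSSS inequality [OSSS]. The only proof I know of the Cox theorem is the one in [HJM], which follows this method. So does the recent work of Henry and Mörters [HM] on a related lattice model.

The proof in [HJM] applies OSSS to explorations started at a random radius. It separates the influences of the environment and of the points using the Efron–Stein inequality. It compares the two by a coarse-graining construction that needs essential connectedness. A further comparison and the Poisson Russo formula give
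$$\theta_n'\ge c\,\frac{n}{\sum_{k\le n}\theta_k}\,\theta_n(1-\theta_n).$$
The conclusion then comes from a separate analysis of such systems of inequalities [DRT, Lemma 3.1].

The proof below differs in two ways.

1. **It uses a different inequality,**
$$\theta_{2n}\le\theta_n^2+K\theta_n\theta_n'. \tag{1}$$
This requires only one exploration, with no averaging over radii. Since $\theta_n\theta_n'$ is an exact derivative, (1) integrates at once to a squaring recursion. The lemma of [DRT] is not needed.

2. **It deletes points instead of building connections.** If a local change of the environment destroys a connection, then so does deleting all nearby points. One notion of pivotality therefore suffices. This removes the comparison of influences, the coarse-graining and the essential-connectedness hypothesis.

The resulting theorem is more general, and its lower bound is explicit and valid for all $\lambda>\lambda_c$. Its proof uses only independence and the thinning and superposition of Poisson processes.

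Several ideas are borrowed. Resampling along an exploration, as in Lemma 1, is the device behind the proof of the OSSS inequality; we carry it out directly. Inequality (1) is a two-scale analogue of the Chayes–Chayes inequality for the infinite-cluster density [CC] (see also [AB]). Comparing two scales, and deducing both halves of sharpness from one finite-size estimate, is in the spirit of [V]. The Poisson computation in Lemma 2 is related to a tail estimate in [HJM].

## 3. The proof

Fix $\lambda>0$ and $n\ge7$. Realise $X_w$ as a measurable function of $\mu_w$ and a uniform variable $\xi_w$, where the $\xi_w$ are iid and independent of $Y$. The balls are then a function of the iid family $\omega=(\omega_z)$, where $\omega_z=(Y_z,\xi_z)$.

Say that a ball *depends on* $z$ if it comes from some $X_w$ with $|w-z|\le1$. Two facts are immediate.

- **(F1)** For any set $H$ of sites, the balls that depend on no site of $H$ are determined by $(\omega_z)_{z\notin H}$.
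- **(F2)** A ball that depends on $z$ is contained in $D_z$.

Let $V=\{z\in\mathbb Z^d:|z|\le n\}$. Stopping a path when it first reaches $E_n$ shows that only balls meeting $\{|x|\le n-3\}$ matter for $A_n$. By (F2), these depend on no site outside $V$. So $A_n$ is determined by $(\omega_z)_{z\in V}$.

Call $z$ *pivotal* if $A_n$ occurs, but fails when all balls that depend on $z$ are deleted.

### Step 1. From scale $2n$ to scale $n$

**Lemma 1.** $\displaystyle\ \theta_{2n}\le\theta_n^2+\theta_n\sum_z\mathbb P(z\text{ is pivotal})$.

*Proof.* We explore $\omega$ inwards from $E_{2n}$. Keep a set $H$ of *hidden* sites, initially $H=V$. Call a ball *visible* if it depends on no hidden site. At each step, choose the lexicographically first $z\in H$ such that visible balls join $D_z$ to $E_{2n}$, and remove $z$ from $H$. Stop when there is no such $z$.

For deterministic $z\in H\subseteq V$, let $F(H,z)$ be the event that at some step the hidden set is $H$ and $z$ is chosen. A site $z$ is chosen at most once, and only if $D_z\leftrightarrow E_{2n}$. Since $E_{2n}\subseteq z+E_n$ for $z\in V$, (H3) gives
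$$\sum_H\mathbb P(F(H,z))\le\theta_n. \tag{2}$$

*On $A_{2n}$, the site $0$ is chosen.* To see this, take a chain of balls $B_1,\dots,B_k$ from $E_{2n}$ to $D_0$, and consider the moment when the exploration stops. No $D_z$ with $z\in V$ meets $E_{2n}$, because $n+3<2n-3$. So $B_1$ is visible by (F2). If $B_1,\dots,B_i$ are visible, then so is $B_{i+1}$: otherwise $B_{i+1}\subseteq D_z$ for a hidden $z$, and this $z$ could still be chosen. Thus the whole chain is visible. As the exploration has stopped, $0$ is no longer hidden.

Now resample each site as it is chosen. Let $\omega'$ be an independent copy of $\omega$, and let $\omega^H$ equal $\omega$ on $H$ and $\omega'$ off $H$. Suppose that $\omega\in A_{2n}$. Then $\omega\in A_n$, so $\omega^V\in A_n$. Follow $\omega^H$ as the exploration of $\omega$ shrinks $H$. At least one of the following happens.

- At the step when $0$ is chosen, $\omega^H\in A_n$.
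- At an earlier step, with chosen site $z$, we have $\omega^H\in A_n$ and $\omega^{H\setminus\{z\}}\notin A_n$.

In the second case the two configurations differ only at $z$. By (F1) they share all balls that do not depend on $z$, so $z$ is pivotal in $\omega^H$. Therefore
$$\theta_{2n}\le\sum_H\mathbb P\big(F(H,0),\ \omega^H\in A_n\big)+\sum_{z\in V}\sum_H\mathbb P\big(F(H,z),\ z\text{ is pivotal in }\omega^H\big).$$

Fix $H$. The event $F(H,z)$ is determined by $(\omega_y)_{y\notin H}$, by (F1) and because all earlier hidden sets contain $H$. The configuration $\omega^H$ is independent of these variables and has the law of $\omega$. So every term factorises:
$$\theta_{2n}\le\theta_n\sum_H\mathbb P(F(H,0))+\sum_{z\in V}\mathbb P(z\text{ is pivotal})\sum_H\mathbb P(F(H,z)).$$
Now apply (2). ∎

### Step 2. Pivotal sites and the derivative

**Lemma 2.** *The function $\theta_n$ is smooth, and* $\displaystyle\sum_z\mathbb P_\lambda(z\text{ is pivotal})\le K(\lambda)\,\theta_n'(\lambda)$.

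*Proof.* Give each $X_w$ its own parameter $\lambda_w$. By (H2), we can sample $X_w$ by making a Poisson$(\kappa\lambda_w)$ number of trials, this number being independent of $Y$. Given $Y$, each trial independently produces a point in $dx$ with probability $\mu_w(dx)/\kappa$, and otherwise produces nothing. Conditioning on the numbers of trials shows that $\mathbb P(A_n)$ is an everywhere convergent power series in the finitely many variables $(\lambda_w)_{w\in V}$.

Let $g_z(s)$ be $\mathbb P(A_n)$ when $\lambda_w=s$ for $|w-z|\le1$ and $\lambda_w=\lambda$ otherwise. The definition of pivotality and the chain rule give
$$\mathbb P_\lambda(z\text{ is pivotal})=g_z(\lambda)-g_z(0),\qquad \sum_{z\in\mathbb Z^d}g_z'(\lambda)=3^d\,\theta_n'(\lambda). \tag{3}$$

The $3^d$ blocks around $z$ receive a Poisson$(as)$ number of trials in total, each assigned to a uniformly chosen block. Let $p_k$ be the probability of $A_n$ given that this total is $k$. It does not depend on $s$, and it is nondecreasing in $k$. Hence
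$$g_z(s)=e^{-as}\sum_{k\ge0}p_k\frac{(as)^k}{k!},\qquad e^{as}g_z'(s)=a\sum_{k\ge0}(p_{k+1}-p_k)\frac{(as)^k}{k!}.$$
The last series has nonnegative coefficients, so $g_z'(s)\le e^{a\lambda}g_z'(\lambda)$ for $0\le s\le\lambda$. Thus $g_z(\lambda)-g_z(0)\le\lambda e^{a\lambda}g_z'(\lambda)$. Sum over $z$ and use (3). ∎

### Step 3. Integrate and iterate

Lemmas 1 and 2 prove (1) at every intensity and for every $n\ge7$. Fix $\lambda>0$ and write $K=K(\lambda)$. Since $K(\cdot)$ is increasing, (1) holds with this constant throughout $(0,\lambda]$. Integrating over $[s,t]\subset(0,\lambda]$ and using monotonicity gives
$$(t-s)\,\theta_{2n}(s)\le\Big(t-s+\frac K2\Big)\theta_n(t)^2\le K\,\theta_n(t)^2, \tag{4}$$
where the last step uses $K\ge3\lambda$.

**Claim.** *If $0<\delta<\lambda$ and $4K\theta(\lambda)<\delta$, then $\theta_N(\lambda-\delta)$ decays exponentially in $N$.*

Choose $n$ with $4K\theta_n(\lambda)<\delta$. For $k\ge0$, set
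$$t_k=\lambda-\delta+2^{-k}\delta,\qquad u_k=\frac{2^{k+2}K}{\delta}\,\theta_{2^kn}(t_k).$$
Then $u_0<1$. Since $t_k-t_{k+1}=2^{-k-1}\delta$, inequality (4) at scale $2^kn$ gives
$$u_{k+1}\le\frac{2^{k+3}K}{\delta}\cdot\frac{2^{k+1}K}{\delta}\,\theta_{2^kn}(t_k)^2=u_k^2.$$
For $N\ge n$, choose $k$ with $2^kn\le N<2^{k+1}n$. As $K\ge\delta$,
$$\theta_N(\lambda-\delta)\le\theta_{2^kn}(t_k)\le u_k\le u_0^{2^k}\le u_0^{N/(2n)}.$$
This proves the claim.

*Proof of (i).* Let $0<s<\lambda_c$, and pick $\lambda\in(s,\lambda_c)$. Then $\theta(\lambda)=0$, so the claim with $\delta=\lambda-s$ gives exponential decay at $s$.

*Proof of (ii).* Let $\lambda_c<s<\lambda$. Then $\theta(s)>0$, so the claim forces $4K(\lambda)\theta(\lambda)\ge\lambda-s$. Let $s\downarrow\lambda_c$. ∎

## Appendix. The critical point is nontrivial

This is a separate proposition in [HJM] and is not used above. We include it so that no result of [HJM] is assumed.

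**Positivity.** Only $8^d$ blocks can produce a ball meeting $D_0$, so $\theta(\lambda)\le8^d\kappa\lambda$. If $\lambda_c=0$, part (ii) would give $\theta(\lambda)\ge e^{-a\lambda}/(4\cdot3^d)$, which is impossible for small $\lambda$.

**Finiteness under the extra hypotheses of [HJM].** We follow their argument. Call the cell indexed by $x$ *non-empty* if $\mathcal E_x\ne0$.

- Coverage says that $\mathbb P(\mu_0\ne0)>q_0$. Here $q_0$ is chosen, using [LSS], so that every 6-dependent site percolation with marginals at least $q_0$ percolates.
- Essential connectedness implies the following, almost surely and for every $z$. Any two non-empty cells in blocks $w$ with $|w-z|\le1$ are joined by a chain of adjacent non-empty cells in blocks $w$ with $|w-z|\le2$.

Call $z$ *good* if $\mu_z\neq0$ and, whenever $|w-z|\le2$, every non-empty cell of block $w$ contains a point of $X_w$. This event is determined by $(\omega_y)_{|y-z|\le3}$, so the good sites are 6-dependent. By dominated convergence, its probability tends to $\mathbb P(\mu_0\ne0)>q_0$ as $\lambda\to\infty$. Hence the good sites percolate for large $\lambda$.

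Balls centred in equal or adjacent cells intersect, because $2\sqrt d\,Mb<1$. An infinite path of good sites therefore yields an unbounded connected union of balls. By (H3), $\theta(\lambda)>0$, so $\lambda_c<\infty$.

## References

[AB] M. Aizenman and D. J. Barsky, Sharpness of the phase transition in percolation models, *Comm. Math. Phys.* 108 (1987), 489–526.

[CC] J. T. Chayes and L. Chayes, The mean field bound for the order parameter of Bernoulli percolation, in *Percolation Theory and Ergodic Theory of Infinite Particle Systems*, Springer, 1987.

[DRT] H. Duminil-Copin, A. Raoufi and V. Tassion, Sharp phase transition for the random-cluster and Potts models via decision trees, *Ann. of Math.* 189 (2019), 75–99.

[DT] H. Duminil-Copin and V. Tassion, A new proof of the sharpness of the phase transition for Bernoulli percolation and the Ising model, *Comm. Math. Phys.* 343 (2016), 725–745.

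[HJM] C. Hirsch, B. Jahnel and S. Muirhead, Sharp phase transition for Cox percolation, *Electron. Commun. Probab.* 27 (2022); arXiv:2203.01251.

[HM] O. Henry and P. Mörters, Sharp phase transition for percolation with short-range dependencies, arXiv:2607.14993 (2026).

[LSS] T. M. Liggett, R. H. Schonmann and A. M. Stacey, Domination by product measures, *Ann. Probab.* 25 (1997), 71–95.

[M] M. V. Menshikov, Coincidence of critical points in percolation problems, *Dokl. Akad. Nauk SSSR* 288 (1986), 1308–1311.

[OSSS] R. O'Donnell, M. Saks, O. Schramm and R. A. Servedio, Every decision tree has an influential variable, *Proc. 46th IEEE FOCS* (2005), 31–39.

[V] H. Vanneuville, Sharpness of Bernoulli percolation via couplings, arXiv:2201.08223 (2022).

[Z] S. Ziesche, Sharpness of the phase transition and lower bounds for the critical intensity in continuum percolation on $\mathbb R^d$, *Ann. Inst. Henri Poincaré Probab. Stat.* 54 (2018), 866–878.
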